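\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Ex}{\mathbb{E}}
\newcommand*{\Con}{\mathcal{C}}
\newcommand*{\eps}{\varepsilon}

\title{A percolation proof of the Patel--Regts theorem on computing
coefficients of graph polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Patel and Regts that
logarithmically many inverse power sums of a bounded induced graph counting
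polynomial can be computed in polynomial time on bounded degree graphs. It is
this theorem that turns a zero-free disk into a deterministic polynomial-time
approximation algorithm.

More precisely, we write each inverse power sum of a graph as an explicit
integer combination of the same power sum of its small connected induced
subgraphs. The formula comes from deleting vertices at random and using
linearity of expectation, and the algorithm just evaluates it. The same
argument covers multigraphs, colored graphs and edge-coloring models.
\end{abstract}

\section{Introduction}
Many counting problems on graphs ask for the value of a graph polynomial, or
partition function, at a given point. Exact evaluation is usually \#P-hard, and
so one looks for approximations. Two widely used deterministic techniques are
the correlation decay method of Weitz \cite{W06} and the interpolation method of
Barvinok \cite{Babook}.

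Barvinok's method approximates a polynomial inside a zero-free disk by cutting
off the Taylor series of its logarithm after logarithmically many terms. Up to
normalization, the Taylor coefficients are the inverse power sums
$p_k=\sum_j\zeta_j^{-k}$ of the roots $\zeta_j$, and finding them by brute force
takes quasi-polynomial time. The main theorem of Patel and Regts
\cite[Theorem 3.1]{PR17} says that polynomial time suffices on bounded degree
graphs, for a large class of polynomials called bounded induced graph counting
polynomials (BIGCPs).

In this paper we reprove that theorem in full generality; see
Theorem~\ref{thm:main}. The idea is as follows. Keep each vertex of $G$ with
probability $t$, and let $F(t)$ be the expected value of $p_k$ on the graph that
remains. Then $F$ is a polynomial in $t$ of degree at most $r=O(k)$. On the
other hand, $p_k$ is a sum over components, and a component with $s$ vertices
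contributes a multiple of $t^s$ to $F$. So we may discard all powers of $t$
beyond $t^r$, and with them all large components. Putting $t=1$ leaves
\begin{equation}\label{eq:formula}
p_k(G)=\sum_{\substack{S\text{ connected}\\ |S|\leq r}}p_k(G[S])
\sum_{j=0}^{r-|S|}(-1)^j\binom{|\partial S|}{j},
\end{equation}
where $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$.
For bounded degree and logarithmic $r$, the right-hand side can be evaluated by
brute force in polynomial time.

Below we compare this with earlier proofs. We then state the approximation
results from the introduction of \cite{PR17}, all of which we recover. We use
the following terminology.
\begin{df}
A \emph{multiplicative $\eps$-approximation} to a nonzero $y\in\C$ is a number
$ye^{a+ib}$ with $a,b\in[-\eps,\eps]$. An \emph{FPTAS} for a graph parameter is
a deterministic algorithm that finds such an approximation in time
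$(n/\eps)^{O(1)}$, given an $n$-vertex graph and $0<\eps\leq 1/2$.
\end{df}
As in \cite{PR17}, graphs are given by adjacency lists and operations on complex
numbers have unit cost.

\subsection{Coefficients of graph polynomials}
Patel and Regts \cite{PR17} expand $p_k$ as a linear combination of induced
subgraph counts with unknown weights. A lemma going back to Csikv\'ari and
Frenkel \cite{CF16} shows that the weights of disconnected graphs vanish. The
other weights are found by a dynamic program, which uses a product rule for
subgraph counts and isomorphism tests. For edge-coloring models the argument is
repeated for graphs with half edges, called fragments.

Later versions, by Liu, Sinclair and Srivastava \cite{LSS19}, Patel and Regts
\cite{PR19}, and Yao, Yin and Zhang \cite{YYZ22}, streamline and extend this
argument. In particular, indexing the weights by vertex sets removes the
isomorphism tests. Closest to our proof is that of Bravyi, Gosset and Movassagh
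\cite[Section 3]{BGM21}, written for quantum mean values. They compute the
truncated logarithm of each small subsystem directly, as we do, and obtain the
weights from these by inclusion--exclusion. In physics this procedure is known
as the linked cluster expansion; see \cite{SEHH66,TKR13}.

All these proofs introduce an unknown weight for each subgraph, show that it
vanishes on disconnected subgraphs, and give a procedure for computing it on
connected ones. Our proof has none of these three steps. They are replaced by
the computation of one expectation (Lemma~\ref{lem:perc}), and the same random
experiment bounds the number of connected sets (Lemma~\ref{lem:list}).

A different simplification is due to Bencs and Regts \cite{BR25}, who use
recursions for ratios of partition functions in the style of Weitz. For the
independence polynomial their algorithm is faster than ours. However, the
recursion is designed for each model separately, and general BIGCPs are not
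treated.

The ingredients of our proof are classical. Expanding a percolation average over
clusters, sorted by size and boundary, is the perimeter method of series
expansions; see Sykes and Essam \cite{SE64}. Averaging a polynomial on the
Boolean cube to get a univariate polynomial of no larger degree is a form of the
symmetrization of Minsky and Papert \cite{MP69}. Counting connected sets by
percolation is an argument found in Kesten's book \cite{K82}. Sums over
connected sets with weights depending only on $|S|$ and $|\partial S|$ also
appear in cooperative game theory \cite{SRMW19}. Our contribution is to combine
these ideas into \eqref{eq:formula} and to observe that it gives the whole
theorem. We are not aware of an earlier proof along these lines.

\subsection{The independence polynomial}
The \emph{independence polynomial} of $G$ is $Z(G)(\lambda):=\sum_I\lambda^{|I|}$,
where $I$ ranges over the independent sets of $G$. For $\Delta\geq2$ put
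$\lambda^*:=(\Delta-1)^{\Delta-1}/\Delta^\Delta$. The following result contains
\cite[Theorems 1.1 and 1.2]{PR17}. Part (i) was also proved by Harvey,
Srivastava and Vondr\'ak \cite{HSV18}.
\begin{theorem}\label{thm:ind}
Fix $\Delta\geq2$ and $\lambda\in\C$. There is an FPTAS for $Z(G)(\lambda)$
\begin{itemize}
\item[(i)] on graphs of maximum degree at most $\Delta$, if $|\lambda|<\lambda^*$;
\item[(ii)] on claw-free graphs of maximum degree at most $\Delta$, if
$\lambda\notin(-\infty,-\lambda^*]$.
\end{itemize}
\end{theorem}

\subsection{The Tutte polynomial}
For $G=(V,E)$ and $F\subseteq E$, let $c(F)$ be the number of components of
$(V,F)$. We use the Tutte polynomial in the form
$Z_T(G)(q,w):=\sum_{F\subseteq E}q^{c(F)}w^{|F|}$.
\begin{theorem}[{\cite[Theorem 1.3]{PR17}}]\label{thm:Tutte}
For all $\Delta\in\N$ and $w\in\C$ there is a $K>0$ such that, for each fixed
$q\in\C$ with $|q|>K$, there is an FPTAS for $Z_T(G)(q,w)$ on loopless
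multigraphs of maximum degree at most $\Delta$.
\end{theorem}

\subsection{Partition functions of spin and edge-coloring models}
Let $q\in\N$. A \emph{spin model} on $G=(V,E)$ assigns a symmetric matrix
$A^e\in\C^{q\times q}$ to each edge $e$. An \emph{edge-coloring model} assigns a
map $h^v:\Z_{\geq0}^q\to\C$ to each vertex $v$. Their partition functions are
\[
\sum_{\phi:V\to[q]}\ \prod_{e=uv\in E}A^e_{\phi(u),\phi(v)}
\qquad\text{and}\qquad
\sum_{\phi:E\to[q]}\ \prod_{v\in V}h^v(\phi_v),
\]
where the vector $\phi_v$ counts the edges of each color at $v$. The next result
contains \cite[Theorems 1.4 and 1.5]{PR17}. The model is part of the input.
\begin{theorem}\label{thm:models}
Fix $\Delta,q\in\N$. There is an FPTAS for the partition function of
\begin{itemize}
\item[(i)] spin models on graphs of maximum degree at most $\Delta$ that satisfy
$|A^e_{i,j}-1|\leq0.34/\Delta$ for all $e,i,j$;
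\item[(ii)] edge-coloring models on multigraphs of maximum degree at most
$\Delta$ that satisfy $|h^v(a)-1|\leq0.35/(\Delta+1)$ for all $v,a$.
\end{itemize}
\end{theorem}

\subsection{Organization}
Section~\ref{sec:approx} recalls the Newton identities and Barvinok's
approximation. The main theorem is proved in Section~\ref{sec:coef}. These two
sections rely on no outside results. In Sections
\ref{sec:ind}--\ref{sec:models} we deduce the three theorems above from known
zero-free regions, and Section~\ref{sec:conclude} contains some closing remarks.

\section{Approximating evaluations of polynomials}\label{sec:approx}
Everything in this section is standard; see \cite[Section 2.2]{Babook}. Let
\[
P(z)=\sum_{i\geq0}e_iz^i=\prod_j(1-z/\zeta_j)
\]
be a complex polynomial with $e_0=1$. Its \emph{inverse power sums} are
$p_k:=\sum_j\zeta_j^{-k}$ for $k\geq1$. On any zero-free disk around the origin,
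expanding each $\ln(1-z/\zeta_j)$ gives
\begin{equation}\label{eq:log}
P(z)=\exp\Big(-\sum_{k\geq1}\frac{p_kz^k}{k}\Big).
\end{equation}
Hence $zP'(z)=-P(z)\sum_{k\geq 1}p_kz^k$, and the coefficient of $z^k$ yields the
Newton identity
\begin{equation}\label{eq:newton}
p_k=-ke_k-\sum_{i=1}^{k-1}e_ip_{k-i}\qquad(k\geq1).
\end{equation}
So each of the lists $e_1,\ldots,e_m$ and $p_1,\ldots,p_m$ can be computed from
the other in time $O(m^2)$.

\begin{lemma}[Barvinok]\label{lem:approx}
Suppose that $P$ has degree at most $d$, where $d\geq1$, and has no zeros in
$|z|<M$. Let $\xi\in\C$ with $\theta:=|\xi|/M<1$, and let $0<\eps<1$. If
$m\geq\frac{1}{1-\theta}\ln\frac{d}{(1-\theta)\eps}$, then
$\exp(-\sum_{k=1}^mp_k\xi^k/k)$ is a multiplicative $\eps$-approximation to
$P(\xi)$.
\end{lemma}
\begin{proof}
We have $|p_k\xi^k|\leq d\theta^k$. So the terms with $k>m$ in \eqref{eq:log}
have total absolute value at most
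$d\theta^m/(1-\theta)\leq de^{-(1-\theta)m}/(1-\theta)\leq\eps$.
\end{proof}

\section{Computing coefficients of graph polynomials}\label{sec:coef}
In this section graphs may have loops and parallel edges. A \emph{graph
polynomial} $p$ assigns to each graph $G$ a polynomial
$p(G)(z)=\sum_ie_i(G)z^i$ that depends only on the isomorphism type of $G$. It
is \emph{multiplicative} if it equals $1$ on the empty graph and turns disjoint
unions into products. The following is \cite[Definition 3.1]{PR17}, with the
induced subgraph counts written out as sums over vertex sets.

\begin{df}\label{df:bigcp}
A multiplicative graph polynomial $p$ with $e_0=1$ is a \emph{bounded induced
graph counting polynomial (BIGCP)} with constants $\alpha,\beta\in\N$ if there
are numbers $\lambda_{H,i}\in\C$, computable in time $O(\beta^{|V(H)|})$, such
that for all graphs $G$ and all $i\geq1$,
\begin{equation}\label{eq:coef}
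e_i(G)=\sum_{T\subseteq V(G),\ |T|\leq\alpha i}\lambda_{G[T],i}.
\end{equation}
\end{df}

We write $p_k(G)$ for the $k$th inverse power sum of $p(G)$. The notation
$\tilde O$ hides factors polynomial in $\alpha m$, $\Delta$ and $\log n$.

\begin{theorem}\label{thm:main}
Let $p$ be a BIGCP with constants $\alpha,\beta$. Given $m\in\N$ and an
$n$-vertex graph $G$ of maximum degree at most $\Delta$, one can compute
$p_1(G),\ldots,p_m(G)$ deterministically in time
\[
\tilde O\Big(n\big(e(\Delta+1)(\beta+1)\big)^{\alpha m}\Big).
\]
In particular, if $p$, $\Delta$ and $C>0$ are fixed and
$m=\lceil C\ln(n/\eps)\rceil$, then the time is $(n/\eps)^{O(1)}$.
\end{theorem}
\begin{rem}
The last sentence is \cite[Theorem 3.1]{PR17}. Our explicit bound is no worse
than the refined bound $\tilde O(n(4e\Delta\beta)^{\alpha m})$ of \cite{PR19}.
\end{rem}

Taking $m=O(\ln(d/\eps))$ as in Lemma~\ref{lem:approx} gives the passage from
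zero-free disks to algorithms.
\begin{cor}\label{cor:approx}
Fix a BIGCP $p$, $\Delta\in\N$, $M>0$ and $\xi\in\C$ with $|\xi|<M$. Suppose we
are given $0<\eps\leq1/2$, an $n$-vertex graph $G$ of maximum degree at most
$\Delta$ such that $p(G)$ has no zeros in $|z|<M$, and a bound $d\geq1$ on the
degree of $p(G)$. Then a multiplicative $\eps$-approximation to $p(G)(\xi)$ can
be computed deterministically in time $(nd/\eps)^{O(1)}$.
\end{cor}

We prepare for the proof of Theorem~\ref{thm:main} with two lemmas about random
vertex sets.

\subsection{Components of a random vertex set}
Fix an $n$-vertex graph $G=(V,E)$ and $r\in\N$. Call $S\subseteq V$
\emph{connected} if it is nonempty and $G[S]$ is connected, and let $\Con_r$ be
the collection of connected sets of size at most $r$. The \emph{components} of
$U\subseteq V$ are the vertex sets of the components of $G[U]$. Recall that
$\partial S$ consists of the vertices outside $S$ that have a neighbor in $S$.

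For $t\in[0,1]$, let $U_t$ be the random set that contains each vertex
independently with probability $t$. A connected set $S$ is a component of $U_t$
exactly when $U_t$ contains $S$ and misses $\partial S$. Therefore
\begin{equation}\label{eq:prob}
\Pr(S\text{ is a component of }U_t)=t^{|S|}(1-t)^{|\partial S|}.
\end{equation}

Call $f:2^V\to\C$ \emph{additive} if $f(U)$ is always the sum of $f(S)$ over the
components $S$ of $U$. Say that $f$ has \emph{degree at most $r$} if $f(U)$ is
given by a polynomial of total degree at most $r$ in the indicator variables
$x_v:=\mathbf 1[v\in U]$, $v\in V$.

\begin{lemma}\label{lem:perc}
If $f$ is additive and has degree at most $r$, then
\[
f(V)=\sum_{S\in\Con_r}w_r(S)f(S),\qquad\text{where}\quad
w_r(S):=\sum_{j=0}^{r-|S|}(-1)^j\binom{|\partial S|}{j}.
\]
\end{lemma}
\begin{proof}
By additivity and \eqref{eq:prob}, for all $t\in[0,1]$,
\[
\Ex f(U_t)=\sum_{S\text{ connected}}f(S)\,t^{|S|}(1-t)^{|\partial S|}
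=\sum_{S\text{ connected}}f(S)\sum_{j\geq0}(-1)^j\binom{|\partial S|}{j}t^{|S|+j}.
\]
A monomial in $s$ distinct variables $x_v$ has expectation $t^s$, so the
left-hand side is a polynomial in $t$ of degree at most $r$. Hence the terms on
the right with $|S|+j>r$ sum to zero. Delete them and put $t=1$, noting that
$U_1=V$.
\end{proof}

\begin{lemma}\label{lem:list}
If $G$ has maximum degree at most $\Delta$, then $|\Con_r|\leq n(e(\Delta+1))^r$,
and $\Con_r$ can be listed in time $|\Con_r|$ times a polynomial in $r$,
$\Delta$ and $\log n$.
\end{lemma}
\begin{proof}
Take $t=1/(\Delta+1)$, so that $(1-t)^\Delta\geq1/e$. Since
$|\partial S|\leq\Delta|S|$, the probability \eqref{eq:prob} is at least
$(e(\Delta+1))^{-r}$ for each $S\in\Con_r$. These probabilities sum to at most
$n$, because $U_t$ has at most $n$ components. This proves the bound.

The connected sets of size $s+1\geq2$ are the sets $S\cup\{v\}$ with $S$
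connected of size $s$ and $v\in\partial S$, as one sees by removing a leaf from a
spanning tree. Starting from the singletons, we generate them one size at a time
and remove repetitions by sorting. At most $r\Delta$ candidates arise from each
member of $\Con_r$, which gives the running time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
Put $r:=\alpha m$, fix $k\leq m$, and let $f(U):=p_k(G[U])$. As $p$ is
multiplicative, the roots of $p(G[U])$ are those of the polynomials of its
components taken together, with multiplicity. So $f$ is additive. By
\eqref{eq:coef},
\[
e_i(G[U])=\sum_{T\subseteq V,\ |T|\leq\alpha i}\lambda_{G[T],i}\prod_{v\in T}x_v
\]
has degree at most $\alpha i$. Induction on $k$ in \eqref{eq:newton} now shows
that $f$ has degree at most $\alpha k\leq r$. Thus Lemma~\ref{lem:perc} applies,
and it gives formula \eqref{eq:formula}:
\[
p_k(G)=\sum_{S\in\Con_r}w_r(S)\,p_k(G[S])\qquad(k=1,\ldots,m).
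\]

The algorithm evaluates these sums. It lists $\Con_r$ by Lemma~\ref{lem:list}.
For each $S\in\Con_r$ it computes $w_r(S)$ from its definition, the numbers
$e_i(G[S])$, $i\leq m$, from \eqref{eq:coef}, and the numbers $p_k(G[S])$,
$k\leq m$, from \eqref{eq:newton}. One set $S$ costs
$\tilde O(\sum_{T\subseteq S}\beta^{|T|})=\tilde O((\beta+1)^r)$, and there are
at most $n(e(\Delta+1))^r$ sets. \qed

\begin{rem}
For example, take the independence polynomial and $k=r=2$. A vertex $v$ has
polynomial $1+z$ and weight $1-\deg v$, and an edge has polynomial $1+2z$ and
weight $1$. For a simple graph we get $p_2(G)=\sum_v(1-\deg v)+4|E|=n+2|E|$, in
agreement with $p_2=e_1^2-2e_2=n^2-2\big(\binom n2-|E|\big)$.
\end{rem}

\subsection{Extensions to colored graphs and fragments}\label{subsec:ext}
The proof above involves only subsets of the vertex set of $G$, and it never
uses invariance under isomorphism. We record what it does use.

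\begin{df}\label{df:local}
A family of polynomials $(P_U)_{U\subseteq V}$ on a graph $G=(V,E)$ is
\emph{local} with constants $\alpha,\beta\in\N$ if
\begin{itemize}
\item[(i)] $P_{U\cup W}=P_UP_W$ whenever $U$ and $W$ are disjoint and no edge
joins them;
\item[(ii)] $P_U(z)=1+\sum_{i\geq1}z^i\sum_{T\subseteq U,\,|T|\leq\alpha i}\lambda_{T,i}$,
where the numbers $\lambda_{T,i}$ do not depend on $U$ and can be computed from
the input in time $O(\beta^{|T|})$.
\end{itemize}
\end{df}

\begin{theorem}\label{thm:local}
Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} hold for local families
with constants $\alpha,\beta$, with $P_V$ in place of $p(G)$.
\end{theorem}
\begin{proof}
In Subsection~\ref{subsec:proof}, read $P_U$ for $p(G[U])$ and $\lambda_{T,i}$
for $\lambda_{G[T],i}$.
\end{proof}

This contains the version for vertex- and edge-colored graphs in
\cite[Section 3.3]{PR17}: take $P_U=p(G[U])$, where $G[U]$ keeps its colors.
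Since $\lambda_{T,i}$ may also depend on the edges leaving $T$, it contains the
result proved with fragments in \cite[Section 7.2]{PR17} as well. We spell this
out in Subsection~\ref{subsec:edge}.

\section{The independence polynomial}\label{sec:ind}
We need two results on zeros. If $G$ has maximum degree at most $\Delta$, then
$Z(G)$ has no zeros in $|z|<\lambda^*$; this is due to Shearer \cite{S85}, cf.\
\cite[Corollary 5.7]{SS05}. If $G$ is claw-free, then all zeros of $Z(G)$ are
real, by a theorem of Chudnovsky and Seymour \cite{CS07}.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
The polynomial $Z(G)$ has degree at most $n$, and $Z$ is a BIGCP with
$\alpha=1$: let $\lambda_{H,i}$ be $1$ if $H$ consists of $i$ isolated vertices
and $0$ otherwise. So (i) follows from Corollary~\ref{cor:approx}.

For (ii) we use a rational substitution, as in Barvinok \cite{B19}. The zeros of
$Z(G)$ are real and its coefficients are nonnegative, so all zeros lie in
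$(-\infty,-\lambda^*]$. The map
\[
\psi(z):=\frac{4\lambda^*z}{(1-z)^2}
=\lambda^*\Big(\Big(\frac{1+z}{1-z}\Big)^2-1\Big)
\]
is a bijection from the open unit disk to $\C\setminus(-\infty,-\lambda^*]$.
Hence
\[
g(z):=(1-z)^{2n}Z(G)(\psi(z))=\sum_{i=0}^ne_i(G)(4\lambda^*z)^i(1-z)^{2n-2i}
\]
is a polynomial of degree at most $2n$ with $g(0)=1$ and no zeros in $|z|<1$.
The last expression gives its coefficients up to order $m$ in terms of
$e_1(G),\ldots,e_m(G)$. So by Theorem~\ref{thm:main} and \eqref{eq:newton} we
can compute the first $m=O(\ln(n/\eps))$ inverse power sums of $g$ in time
$(n/\eps)^{O(1)}$. Now approximate $g$ at $\xi=\psi^{-1}(\lambda)$ by
Lemma~\ref{lem:approx}, and divide by $(1-\xi)^{2n}$.
\end{proof}

\section{The Tutte polynomial}\label{sec:Tutte}
By Jackson, Procacci and Sokal \cite[Theorem 1.2]{JPS13}, there is a
$K=K(\Delta,w)>0$ such that $Z_T(G)(q,w)\neq0$ whenever $|q|>K$ and $G$ is a
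loopless multigraph of maximum degree at most $\Delta$. For a set of edges $F$,
write $V(F)$ for the set of their endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:Tutte}]
Let $\rho(F):=n-c(F)$, which is the size of a maximal forest in $F$, and put
\[
P_U(z):=\sum_{F\subseteq E(G[U])}w^{|F|}z^{\rho(F)},\qquad
\lambda_{T,i}:=\sum_{F:\ V(F)=T,\ \rho(F)=i}w^{|F|}.
\]
Both $|F|$ and $\rho(F)$ add over vertex-disjoint unions, which gives
Definition~\ref{df:local}(i). As there are no loops, a maximal forest in $F$
covers $V(F)$, and so $|V(F)|\leq2\rho(F)$. Computing $\lambda_{T,i}$ means
inspecting at most $2^{\Delta|T|}$ sets $F$. So the family is local with
$\alpha=2$ and with $\beta$ depending only on $\Delta$.

Finally, $Z_T(G)(q,w)=q^nP_V(1/q)$ and $P_V(0)=1$. Thus $P_V$, which has degree
at most $n$, has no zeros in $|z|<1/K$, and Theorem~\ref{thm:local} applies with
$\xi=1/q$.
\end{proof}

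\section{Partition functions of spin and edge-coloring models}\label{sec:models}
Take a model as in Theorem~\ref{thm:models}, and replace each of its values $y$
(a matrix entry, or a value of some $h^v$) by $1+z(y-1)$. There is a $\delta>0$,
independent of the graph and the model, such that the resulting partition
function is nonzero for $|z|\leq1+\delta$. For spin models this is due to
Barvinok and Sober\'on \cite[Theorem 1.6]{BS17}, and for edge-coloring models to
Regts \cite[Corollary 6a]{R18}. In each case we exhibit a local family for which
$P_V$ is this polynomial in $z$, divided by a known power of $q$. Its degree is
at most $\Delta n$, so Theorem~\ref{thm:local} with $\xi=1$ then gives the FPTAS.

\subsection{Spin models}
\begin{proof}[Proof of Theorem~\ref{thm:models}(i)]
Let $\phi:V\to[q]$ be uniformly random, and let $a_e:=A^e_{\phi(u),\phi(v)}-1$
for $e=uv$. Put
\[
P_U(z):=\Ex\prod_{e\in E(G[U])}(1+za_e),\qquad
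\lambda_{T,i}:=\sum_{F:\ V(F)=T,\ |F|=i}\Ex\prod_{e\in F}a_e.
\]
Condition (i) of Definition~\ref{df:local} holds because disjoint vertex sets
are colored independently. Expanding the product gives (ii) with $\alpha=2$, as
$\lambda_{T,i}$ is a sum over at most $2^{\Delta|T|}$ edge sets and $q^{|T|}$
colorings. The interpolated partition function is $q^nP_V(z)$.
\end{proof}

\subsection{Edge-coloring models}\label{subsec:edge}
\begin{proof}[Proof of Theorem~\ref{thm:models}(ii)]
Let $\phi:E\to[q]$ be a uniformly random coloring of all edges of $G$, and let
$b_v:=h^v(\phi_v)-1$. Put
\[
P_U(z):=\Ex\prod_{v\in U}(1+zb_v),\qquad
\lambda_{T,i}:=\mathbf 1[|T|=i]\cdot\Ex\prod_{v\in T}b_v.
\]
Two disjoint vertex sets with no edge between them are incident with disjoint
sets of edges, so condition (i) of Definition~\ref{df:local} holds by
independence. Expanding the product gives (ii) with $\alpha=1$, as
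$\lambda_{T,i}$ is an average over the at most $q^{\Delta|T|}$ colorings of the
edges meeting $T$. The interpolated partition function is $q^{|E|}P_V(z)$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclude}
By \eqref{eq:log}, formula \eqref{eq:formula} can be stated without reference to
roots. For every BIGCP $p$ and $r=\alpha m$ we have, as formal power series,
\[
p(G)(z)\equiv\prod_{S\in\Con_r}p(G[S])(z)^{w_r(S)}\pmod{z^{m+1}}.
\]
This is an analogue for arbitrary graphs of the finite lattice method of de Neef
and Enting \cite{NE77}, in which the product runs over rectangles in the square
lattice.

The identity holds without any bound on the degrees. That bound enters our
algorithm only through Lemma~\ref{lem:list}, where it puts a factor $\ln\Delta$
in the exponent of the running time. Yin and Zhang \cite{YZ26} have recently
obtained approximation algorithms without this factor for the hard-core and
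Ising models and for proper colorings, by a different method.
\begin{ques}
For which BIGCPs can the right-hand side of \eqref{eq:formula} be approximated
accurately enough for Lemma~\ref{lem:approx} in polynomial time, with an
exponent that does not depend on $\Delta$?
\end{ques}

\end{document}
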